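\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newcommand{\Lg}{\mathcal{L}_g}
\newcommand{\Dg}{\overrightarrow{\triangle}_g}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Div}{\operatorname{div}_g}
\newcommand{\six}{\mathbf{1}_{n=6}}

\begin{document}

\title{Blow-up sets for the fully coupled Einstein-Lichnerowicz system}
\author{Claude}
\date{Autonomous unpublished manuscript}

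\begin{abstract}
On every closed Riemannian manifold of dimension $n\ge 6$ we construct fixed $C^\infty$ coefficients for which the fully coupled, focusing Einstein-Lichnerowicz system has solutions of unbounded volume, blowing up on a prescribed closed set of measure zero. The Yamabe type is arbitrary and conformal Killing fields are allowed.

For the physical coefficients of the Einstein-scalar field constraints, with a given non-constant potential and $n\ge7$, we determine all possible blow-up sets: they are exactly the closed nowhere dense sets. In dimension $6$ physical data also fail to be compact, but their blow-up sets lie locally in hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the results}

Throughout, $(M,g)$ is a smooth, compact, connected Riemannian manifold without boundary, of dimension $n\ge6$. This paper is about the loss of compactness for the Einstein-Lichnerowicz system
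\begin{equation}\label{sys}
\left\{\begin{aligned}
\triangle_g u+hu&=fu^{2^*-1}+\frac{|\Lg T+\sigma|_g^2+\pi^2}{u^{2^*+1}},\\
\Dg T&=u^{2^*}X+Y,
\end{aligned}\right.
\end{equation}
to be solved for a positive function $u$ and a $1$-form $T$. Here $2^*=\frac{2n}{n-2}$, $\triangle_g=-\Div\nabla$, $\Lg T_{ij}=\nabla_iT_j+\nabla_jT_i-\frac2n(\Div T)g_{ij}$ and $\Dg=-\Div\Lg$. The coefficients $h,f,\pi$ are functions, $X,Y$ are $1$-forms, and $\sigma$ is a smooth symmetric, traceless, divergence-free $2$-tensor. \emph{The tensor $\sigma$ is arbitrary and is fixed once and for all.} The system is called \emph{focusing} if $f>0$, and \emph{fully coupled} if $X\not\equiv0$.

The conformal method turns the constraint equations for a scalar field with potential $V\in C^\infty(\RR)$ into \eqref{sys}, with
\begin{equation}\label{phys}
h=c_n\big(S_g-|d\psi|_g^2\big),\quad f=c_n\Big(2V(\psi)-\frac{n-1}{n}\tau^2\Big),\quad X=-\gamma\,d\tau,\quad Y=-\pi\,d\psi .
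\end{equation}
In these formulas $c_n=\frac{n-2}{4(n-1)}$, $S_g$ is the scalar curvature, $\psi$ is the scalar field and $\tau$ is the mean curvature. The constant $\gamma>0$ depends on normalizations (it is $\frac{n-1}n$ in \cite{P3}) and its value plays no role. We call such coefficients \emph{physical}. The integral $\int_Mu^{2^*}dv_g$ is then the volume of the initial data set.

\medskip

Existence results in the focusing case go back to Hebey-Pacard-Pollack \cite{HPP} and Premoselli \cite{P1}. Compactness was studied by Druet-Hebey \cite{DH}, Druet-Premoselli \cite{DP} and Premoselli \cite{P2}. By \cite{P2}, if $g$ is locally conformally flat and $\pi\not\equiv0$, compactness always holds in dimensions $3,4,5$. In higher dimensions it holds provided that
\begin{equation}\label{Phi}
\Phi=h-c_nS_g+\frac{(n-2)(n-4)}{8(n-1)}\frac{\triangle_gf}{f}
\end{equation}
is negative at the common zeroes of $X$ and $\nabla f$.

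Premoselli-Wei \cite{PW} obtained non-compactness for physical data of class $C^2$ when $n\ge7$, with $\tau$ constant and a potential chosen for the purpose. For the fully coupled system, the main theorem of Premoselli \cite{P3} gives non-compactness when $n\ge6$, $g$ has positive Yamabe type and $g$ has no conformal Killing fields. The coefficients in \cite{P3} are not physical. They are of class $C^r$ for any given $r$ if $n\ge7$, while $h$ is not $C^2$ if $n=6$. Blow-up under smooth perturbations in dimension $6$ is treated in \cite{P4}. The solutions of \cite{PW,P3} carry one bubble, so they have bounded volume and one blow-up point. More recently, Castillon and Nguyen-The \cite{CN} found radial blowing-up solutions on the sphere, for a varying non-constant $\tau$ and a sign-changing $f$.

\medskip

The \emph{blow-up set} of a sequence $(u_k,T_k)_k$ of solutions is the set of points having no neighbourhood in which $(u_k)_k$ is uniformly bounded. We say that the sequence \emph{concentrates on} a closed set $K$ if the following two properties hold.
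\begin{itemize}
\item For every open set $\Omega$ meeting $K$, we have $\int_\Omega u_k^{2^*}dv_g\to+\infty$ and $\|\Lg T_k\|_{L^\infty(\Omega)}\to+\infty$.
\item There is a smooth solution $(u_0,T_0)$ of \eqref{sys} in $M$, with $u_0>0$, such that $(u_k,\Lg T_k)\to(u_0,\Lg T_0)$ locally uniformly in $M\setminus K$.
\end{itemize}
Then $K$ is the blow-up set of every subsequence. Our first result removes both geometric assumptions of \cite{P3}.

\begin{theo}\label{th1}
Let $(M,g)$ be any closed manifold of dimension $n\ge6$, and let $K\subset M$ be a non-empty closed set of measure zero. There are $C^\infty$ coefficients $(h,f,\pi,X,Y)$, with $\triangle_g+h$ coercive, $f>0$, $\pi>0$ and $X\not\equiv0$, for which \eqref{sys} has a sequence of solutions concentrating on $K$. If $n=6$, or if $g$ has positive Yamabe type, the same holds for every non-empty closed nowhere dense set $K$.
\end{theo}

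For focusing physical data to admit a solution, $V$ must be positive somewhere and $g$ must have positive Yamabe type. Under these necessary conditions, we describe the blow-up sets completely for every non-constant potential when $n\ge7$.

\begin{theo}\label{th2}
Let $(M,g)$ be of positive Yamabe type, with $n\ge7$, and let $V$ be non-constant and positive somewhere. For a non-empty set $K\subset M$ the following are equivalent:
\begin{enumerate}
\item $K$ is closed and nowhere dense;
\item $K$ is the blow-up set of a sequence of solutions of \eqref{sys}--\eqref{phys}, for some fixed $C^\infty$ data $(\psi,\tau,\pi)$ with $f>0$ and $\pi\not\equiv0$;
\item there are $C^\infty$ data $(\psi,\tau,\pi)$, with $f>0$, $\pi>0$ and $\tau$ non-constant, for which \eqref{sys}--\eqref{phys} has a sequence of solutions concentrating on $K$.
\end{enumerate}
\end{theo}

In dimension $6$ this equivalence is false, but non-compactness persists.

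\begin{theo}\label{th3}
Let $n=6$, and let $g$ and $V$ satisfy the other assumptions of Theorem \ref{th2}.
\begin{enumerate}
\item For $C^\infty$ physical data with $f>0$ and $\pi\not\equiv0$, every blow-up set is locally contained in a smooth hypersurface.
\item Let $K$ be a non-empty compact subset of an embedded hypersurface $H$, nowhere dense in $H$. Then statement (3) of Theorem \ref{th2} holds after adding finitely many points to $K$. No point needs to be added if $g$ has no conformal Killing fields.
\end{enumerate}
\end{theo}

Since the volumes are unbounded, we obtain:

\begin{corol}
Let $(M,g)$ be of positive Yamabe type, with $n\ge6$, and let $V$ be non-constant and positive somewhere. There is a single smooth focusing conformal data set, of non-constant mean curvature, which generates infinitely many pairwise non-isometric initial data sets.
\end{corol}

This applies, for example, to a massive Klein-Gordon field on the round sphere.

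\subsection{Strategy of the proofs}

Notations are fixed in Section \ref{setting}, and three auxiliary lemmas are postponed to Section \ref{technical}.

\medskip\noindent\textbf{Section \ref{family}: The coefficients.}
We construct a family of coefficients, depending on two free functions, which all admit the same non-degenerate solution $u_0$. We then choose finite sets $\Xi_k\subset M\setminus K$ converging to $K$. The $k$-th solution will have a bubble at each point of $\Xi_k$.

\medskip\noindent\textbf{Sections \ref{reduction} and \ref{expansion}: Reduction and obstructions.}
We work in weighted $C^0$ spaces and keep the linear part of the coupling inside the linearized operator. Each bubble produces $n+1$ obstructions. Each conformal Killing field produces one more, and a single pair $(X,Y)$ has to annihilate it for infinitely many solutions.

\medskip\noindent\textbf{Section \ref{conclusion}: One fixed-point argument for the whole sequence.}
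The centres of the bubbles are frozen. The first obstructions are annihilated by adjusting the $2$-jets of $\psi$ at the centres, and the others by adjusting the relative sizes of the bubbles. These parameters and the remainders are found for all $k$ at once by the Schauder-Tychonoff theorem. The scales of the bubbles are chosen last and may be as small as we like. This is why the coefficients are smooth and the number of bubbles is unrestricted.

\medskip\noindent\textbf{Section \ref{apriori}: Restrictions on blow-up sets.}
We extract one bubble from an arbitrary blowing-up sequence. By convexity, the rest of the solution acts on this bubble as a nonnegative source, which is estimated in $L^1$. No volume bound and no description of the other bubbles is needed.

\medskip

We end with some comments on scope and on borrowed ideas.
\begin{itemize}
\item If $g$ has no conformal Killing fields and $K$ is a point, each $\Xi_k$ may be taken to be a single point. The proof then gives one-bubble solutions as in \cite{P3}, for the smooth coefficients of Theorems \ref{th1}--\ref{th3}.
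\item Constant potentials are not covered by our construction. For $n=6$, and for non-physical coefficients, we do not obtain a complete description of the blow-up sets.
\item Summing perturbations with disjoint supports is the method of Berti-Malchiodi \cite{BM} and Brendle \cite{Br}, also used in \cite{PW,P3}. Adjusting $\pi$ to keep $u_0$ fixed comes from \cite{PW}, and treating the coupling pointwise comes from \cite{P3}. The linear theory follows del Pino-Felmer-Musso \cite{DFM}. A parameter in $\tau$ is used in \cite{CN} to meet the conformal Killing condition for one radial solution. For the role of the weak limit in dimension $6$, see \cite{RV,PW}.
\item For scalar curvature equations, solutions of unbounded energy were constructed by Chen-Lin \cite{CL}, Wei-Yan \cite{WY} and Gong-Li \cite{GL}. Proposition \ref{local} below is a local counterpart of the conditions of \cite{P2} and of the Weyl vanishing theorem of Li-Zhang \cite{LZ} and Marques \cite{Ma}.
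\end{itemize}

\section{Setting and notations}\label{setting}

We write $p=2^*-1\le2$, $q=2^*+1$ and $m=\frac{n-2}2$. The notation $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Integrals over $M$ are taken with respect to $dv_g$. We fix a smooth function $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

Let $\cK=\ker\Lg$, with its $L^2$ scalar product, and let $\Pi$ be the orthogonal projection onto $\cK$. Recall that on a connected open set the conformal Killing fields form a space of dimension at most $\frac12(n+1)(n+2)$, and that such a field is zero if it vanishes on an open subset. For a $1$-form $J$ we let $\cR J=\Lg T$, where $\Dg T=J-\Pi J$. Then $\cR$ is a pseudodifferential operator of order $-1$, and its kernel satisfies
\begin{equation}\label{kernel}
|\nabla_x^j\cR(x,y)|\le C_j\,d_g(x,y)^{1-n-j}.
\end{equation}
Define
\[
A(u)=\sigma+\cR(u^{2^*}X+Y),\qquad F(u)=\triangle_gu+hu-fu^p-\big(\pi^2+|A(u)|^2\big)u^{-q}.
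\]
For smooth coefficients, a positive function $u\in W^{2,s}(M)$, $s>n$, is the scalar part of a smooth solution of \eqref{sys} if and only if
\begin{equation}\label{equiv}
F(u)=0\quad\text{and}\quad\Pi(u^{2^*}X+Y)=0.
\end{equation}

Given a smooth $u_0>0$, let $A_0=A(u_0)$ and $a_0=\pi^2+|A_0|^2$. The linearization of $F$ at $u_0$ is $\cA=\triangle_g+Q-\cN$, where
\[
Q=h-pfu_0^{p-1}+qa_0u_0^{-q-1},\qquad \cN\phi=2\cdot2^*u_0^{-q}\big\langle A_0,\cR(u_0^p\phi X)\big\rangle .
\]
It is elliptic of index zero. When it is invertible we define, for $\zeta\in\cK$, a function $D_\zeta$ by
\begin{equation}\label{defD}
\cA^*D_\zeta=2^*u_0^p\langle X,\zeta\rangle .
\end{equation}
Since $\cN^*D=2\cdot2^*u_0^p\langle X,\cR^*(u_0^{-q}DA_0)\rangle$, we have the pointwise bound
\begin{equation}\label{eqD}
|(\triangle_g+Q)D_\zeta|\lesssim\big(\|D_\zeta\|_\infty+\|\zeta\|_\infty\big)|X|.
\end{equation}

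Let $U(y)=\big(1+\frac{|y|^2}{n(n-2)}\big)^{-m}$, so that $\triangle U=U^p$ in $\RR^n$. Let $U_0=-mU-y\cdot\nabla U$ and $U_i=-\partial_iU$ for $1\le i\le n$. Note that $U_0/U\to m$ at infinity.

We use the conformal normal coordinates of Lee-Parker \cite{LP}. For $\xi\in M$ there is a metric $g_\xi=\Lambda_\xi^{p-1}g$, with $\Lambda_\xi(\xi)=1$ and $d\Lambda_\xi(\xi)=0$, in whose normal coordinates $x$ at $\xi$
\begin{equation}\label{cnc}
\det g_\xi=1+O(|x|^{n}),\qquad S_{g_\xi}=O(|x|^2),\qquad\triangle_{g_\xi}S_{g_\xi}(\xi)=\tfrac16|\mathrm{Weyl}_g(\xi)|^2 .
\end{equation}
Locally, these objects can be chosen smoothly in $\xi$. If $g$ is conformally flat near a point, we take $g_\xi$ flat in a fixed neighbourhood of that point for all nearby $\xi$. Given a small radius $r_\xi$ and a scale $\delta>0$, we set
\[
W_\xi=\Lambda_\xi\,\chi\Big(\frac{|x|}{r_\xi}\Big)f(\xi)^{-\frac m2}\delta^{-m}U\Big(\frac x\delta\Big),\qquad
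Z_{\xi,i}=\Lambda_\xi\,\chi\Big(\frac{|x|}{r_\xi}\Big)\delta^{-m}U_i\Big(\frac x\delta\Big),
\]
and $E_\xi=(\triangle_g+h)W_\xi-fW_\xi^p$. These functions are supported in $\Omega_\xi=\{|x|\le2r_\xi\}$.

Finally, for a finite set $\Xi$ and a small $\mu>0$, we use the weights
\begin{equation}\label{weights}
\theta=\mu+d_g(\cdot,\Xi),\qquad w=\mu^m\theta^{2-n}.
\end{equation}
They satisfy $w^{p-1}=\mu^2\theta^{-4}$ and $\int_Mw^2\lesssim\mu^2$. For $j=1,2$, Giraud's lemma gives
\begin{equation}\label{giraud}
\int_Md_g(x,y)^{j-n}\theta(y)^{-s}dv_g(y)\lesssim
\begin{cases}\theta(x)^{j-s}&\text{if }j<s<n,\\ \mu^{n-s}\theta(x)^{j-n}&\text{if }s>n.\end{cases}
\end{equation}

\section{A family of coefficients with a common solution}\label{family}

\subsection{The background}

For Theorem \ref{th1} we take $V(s)=s$. In all cases there is $s_0$ with $V(s_0)>0$ and $V'(s_0)\ne0$. Our coefficients will be given by \eqref{phys}, except that
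\[
h=h_0-c_n|d\psi|^2
\]
for a smooth function $h_0$. They are physical when $h_0=c_nS_g$. We first choose $h_0$, a smooth $u_0>0$ and a constant $\tau_0$ such that
\begin{equation}\label{background}
\begin{gathered}
f_0:=c_n\Big(2V(s_0)-\frac{n-1}n\tau_0^2\Big)>0,\qquad \pi_0^2:=u_0^q\big(\triangle_gu_0+h_0u_0-f_0u_0^p\big)-|\sigma|^2>0,\\
P_0:=\triangle_g+h_0-pf_0u_0^{p-1}+q\,\frac{\triangle_gu_0+h_0u_0-f_0u_0^p}{u_0}\quad\text{is coercive},
\end{gathered}
\end{equation}
and we take $\pi_0>0$. There are three cases.

\smallskip\noindent\textbf{Case A: $n\ge7$.} If $g$ has positive Yamabe type, let $h_0=c_nS_g$. Otherwise $K$ has measure zero. We then let $h_0=1+\chi_K(c_nS_g-1)$, where $0\le\chi_K\le1$ equals $1$ near $K$ and has support of small volume. The H\"older and Sobolev inequalities show that $\triangle_g+h_0$ is coercive. In both situations let $u_0$ be a large multiple of the first eigenfunction of $\triangle_g+h_0$, and then choose $\tau_0$ so that $f_0>0$ is small. This gives \eqref{background}.

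\smallskip\noindent\textbf{Case B: $n=6$, Theorem \ref{th3}.} Let $h_0=c_nS_g$, and choose $u_0,\tau_0$ as in Case A.

\smallskip\noindent\textbf{Case C: $n=6$, Theorem \ref{th1}.} Let $\tau_0=0$, $u_0=1$ and $h_0=\frac15S_g+2f_0$. Then $\pi_0^2=\frac15S_g+f_0-|\sigma|^2$ and $P_0=\triangle_g+S_g+4f_0$. So \eqref{background} holds for $s_0$ large.

\smallskip

Fix $\xi_0\in K$ and a small open geodesic ball $O$ with $\overline O\cap K=\emptyset$. Let $G$ be the Green's function of $P_0$, and let $G_0=G(\xi_0,\cdot)>0$. Lemmas \ref{generic} and \ref{sign} are void when $\cK=\{0\}$.

\begin{lemme}\label{generic}
After adding to $u_0$ a $C^2$-small element of $C_c^\infty(O)$, the following hold.
\begin{enumerate}
\item The maps $\ell_1(\psi)=\Pi(\pi_0d\psi)$ and $\ell_2(\tau)=\Pi(G_0u_0^pd\tau)$ send $C_c^\infty(O)$ onto $\cK$.
\item There is $\tau_1\in\ker\ell_2$ such that, for every $\zeta\in\cK\setminus\{0\}$, the function $P_0^{-1}(u_0^p\langle d\tau_1,\zeta\rangle)$ does not vanish identically in $M\setminus\overline O$.
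\end{enumerate}
\end{lemme}

\begin{proof}
Consider a family of linear maps $\Gamma$ defined on a finite-dimensional space, depending differentiably on a parameter. Fix a parameter where the rank is maximal. If $\Gamma\zeta=0$, then every first variation $\dot\Gamma\zeta$ lies in the image of $\Gamma$, since otherwise the rank would increase. So $\Gamma$ is injective provided that, for each $\zeta\ne0$, the variations $\dot\Gamma\zeta$ span an infinite-dimensional space.

(1) Take as parameter $u_0$, varied in $O$ subject to \eqref{background}, and let
\[
\Gamma(\zeta,\zeta')=\big(\Div(\pi_0\zeta),\ \Div(G_0u_0^p\zeta')\big)\big|_O,\qquad(\zeta,\zeta')\in\cK^2 .
\]
By duality, (1) says that $\Gamma$ is injective. Consider a variation $\dot u\in C_c^\infty(O)$. Up to lower order terms, $\dot\pi_0=\frac{u_0^q}{2\pi_0}\triangle_g\dot u$, and the potential of $P_0$ varies by $\dot Q_0=\frac q{u_0}\triangle_g\dot u$. Since $\dot G_0=-P_0^{-1}(\dot Q_0G_0)$, the variation of $G_0u_0^p$ is $(p-q)G_0u_0^{p-1}\dot u$, up to an operator of order $-1$. If $\zeta\neq0$ (respectively $\zeta'\ne0$), the first (respectively second) component of $\dot\Gamma(\zeta,\zeta')$ is therefore a pseudodifferential operator in $\dot u$ with non-zero principal symbol. Such an operator has infinite rank.

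(2) Take as parameter $\tau\in\ker\ell_2$, and let
\[
(\Gamma\zeta)(x)=P_0^{-1}\big(u_0^p\langle d\tau,\zeta\rangle\big)(x)=-\int_O\tau\,k_x,\qquad k_x=\Div\big(G(x,\cdot)u_0^p\zeta\big)\big|_O,\qquad x\notin\overline O .
\]
Suppose that $\tau\mapsto\Gamma\zeta$ has finite rank on $\ker\ell_2$, hence on $C_c^\infty(O)$. Then the $k_x$, $x\notin\overline O$, span a finite-dimensional space of bounded functions. This space is closed under pointwise limits, so it also contains $k_x$ for $x\in\partial O$. The singularity of $\nabla G$ makes such a $k_x$ unbounded unless $\zeta(x)=0$. Thus $\zeta=0$ on $\partial O$. Then $\mathbf 1_O\zeta$ is a weak solution of $\Lg(\mathbf 1_O\zeta)=0$, hence a smooth one. It vanishes on an open set, and so $\zeta=0$.
\end{proof}

\subsection{The family}

Choose $\psi_1\in C_c^\infty(O)$ with $\Pi(\gamma u_0^{2^*}d\tau_1+\pi_0d\psi_1)=0$. Choose subspaces $\mathcal V_1,\mathcal V_2\subset C_c^\infty(O)$ which $\ell_1,\ell_2$ map isomorphically onto $\cK$. We consider the data
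\begin{equation}\label{data}
\psi=s_0+\eta(\psi_1+\psi_2+\alpha),\qquad\tau=\tau_0+\eta(\tau_1+\tau_2+\beta),\qquad(\psi_2,\tau_2)\in\mathcal V_1\times\mathcal V_2 .
\end{equation}

\begin{prop}\label{ift}
For $\eta>0$ small there is a continuous map $(\alpha,\beta)\mapsto(\pi,\psi_2,\tau_2)\in C^0(M)\times\mathcal V_1\times\mathcal V_2$, defined for $\|(\alpha,\beta)\|_{C^1}\le\eta$, with the following properties. The resulting coefficients satisfy $f>0$ and $\pi>0$, the operator $\cA$ is invertible, and
\begin{equation}\label{three}
F(u_0)=0,\qquad\Pi(u_0^{2^*}X+Y)=0,\qquad D_\zeta(\xi_0)=0\quad\text{for all }\zeta\in\cK .
\end{equation}
Moreover $D_\zeta\not\equiv0$ in $M\setminus\overline O$ if $\zeta\ne0$. A $C^{j+1}$ bound on $(\alpha,\beta)$ gives a $C^j$ bound on the coefficients and on $D_\zeta$, for $\|\zeta\|\le1$.
\end{prop}

\begin{proof}
Divide the last two equations of \eqref{three} by $\eta$. The three equations then depend smoothly on $(\eta,\alpha,\beta)\in\RR\times C^1\times C^1$ and on $(\pi,\psi_2,\tau_2)$, near $(0,0,0)$ and $(\pi_0,0,0)$. Here $\cA^*$ is viewed as an operator $W^{2,s}\to L^s$, $s>n$, and equals $P_0$ at the base point. The equations hold at the base point by the choice of $\pi_0,\psi_1,\tau_1$.

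At $\eta=0$ the first equation is $(\pi_0^2-\pi^2)u_0^{-q}=0$. The third does not involve $\psi_2$, and its derivative in $\tau_2$ is $-2^*\gamma\ell_2$. The derivative of the second in $\psi_2$ is $-\ell_1$. The differential in $(\pi,\tau_2,\psi_2)$ is thus triangular and invertible, and the implicit function theorem applies. The sign conditions, the invertibility of $\cA$ and, by Lemma \ref{generic}(2), the non-vanishing of $\eta^{-1}D_\zeta$ follow by continuity. The last assertion follows by bootstrapping in
\[
\pi^2=u_0^q(\triangle_gu_0+hu_0-fu_0^p)-\big|\sigma+\cR(u_0^{2^*}X-\pi d\psi)\big|^2
\]
and in \eqref{defD}, because $\cR$ gains one derivative in H\"older spaces.
\end{proof}

We fix such an $\eta$. By interpolation, the coefficients depend continuously on $(\alpha,\beta)$ in the $C^\infty$ topology. Since $(\triangle_g+h)u_0>0$, the operator $\triangle_g+h$ is coercive.

\subsection{The centres of the bubbles}

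The finite set $\Xi$ of centres will have to satisfy
\begin{equation}\label{surround}
\max_{\xi\in\Xi}D_\zeta(\xi)>0\quad\text{for every }\zeta\in\cK\setminus\{0\}.
\end{equation}

\begin{lemme}\label{sign}
There are $N\in\mathbb N$ and $\ve_*>0$ with the following property. Every dense subset of a ball centred at $\xi_0$ contains a finite set $\Xi$ such that \eqref{surround} holds whenever $\alpha,\beta$ are smooth, $\|(\alpha,\beta)\|_{C^{N+4}}\le\ve_*$, and $\beta$ vanishes to infinite order at $\xi_0$.
\end{lemme}

\begin{proof}
If $(\alpha,\beta)=(0,0)$ then, by \eqref{eqD}, $(\triangle_g+Q)D_\zeta=0$ in the connected set $M\setminus\overline O$. By Aronszajn's strong unique continuation theorem, $D_\zeta$ has finite order of vanishing at $\xi_0$ when $\zeta\neq0$. As $\cK$ is finite-dimensional, there are $N$ and $c>0$ such that the $N$-jet of $D_\zeta$ at $\xi_0$ has norm at least $2c\|\zeta\|$. By Proposition \ref{ift} and interpolation, this norm is at least $c\|\zeta\|$ whenever $\|(\alpha,\beta)\|_{C^{N+4}}\le\ve_*$, if $\ve_*$ is small.

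Pick in the given set a sequence $(x_i)$ which is dense in the ball. If the conclusion fails, then for each $l$ there are $(\alpha,\beta)$ as in the statement and a unit $\zeta$ with $D_\zeta\le0$ at $x_1,\dots,x_l$. A subsequence of these functions converges in $C^{N+2}$ to a function $D$. We have $D\le0$ near $\xi_0$, $D(\xi_0)=0$, and the $N$-jet of $D$ at $\xi_0$ is not zero. By \eqref{eqD} and Taylor's formula for $\beta$,
\[
|\triangle_gD|\lesssim|D|+d_g(\xi_0,\cdot)^N\quad\text{near }\xi_0 .
\]
Hence the first non-zero Taylor term of $D$ in normal coordinates is a homogeneous harmonic polynomial of positive degree. It takes positive values, which is a contradiction.
\end{proof}

Let $\kappa=\frac{(n-2)(n-4)}{4(n-1)}c_nV'(s_0)\eta f_0^{-1}\ne0$. Given a smooth function $\alpha_0$, we call a point of $M\setminus\overline O$ \emph{balanced} if, at this point,
\begin{equation}\label{balanced}
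\alpha_0=0,\qquad d\alpha_0=0,\qquad h_0-c_nS_g+\kappa\triangle_g\alpha_0=2f_0u_0\six .
\end{equation}

\begin{prop}\label{centres}
In Case B add to $K$ a suitable finite set, which is empty if $\cK=\{0\}$. After decreasing $\ve_*$, there are a smooth $\alpha_0$ with $\|\alpha_0\|_{C^1}+\ve_*\le\eta$, and pairwise disjoint finite sets $\Xi_k\subset M\setminus K$ of balanced points, $k\ge1$, such that:
\begin{enumerate}
\item $\Xi_k$ lies within distance $1/k$ of $K$, and each ball $B_x(1/k)$ with $x\in K$ contains at least $k$ points of $\Xi_k$;
\item $\Xi_k$ satisfies \eqref{surround} for all smooth $(\alpha,\beta)$ such that $\|(\alpha-\alpha_0,\beta)\|_{C^{N+4}}\le\ve_*$ and $\beta$ vanishes to infinite order at $\xi_0$.
\end{enumerate}
\end{prop}

\begin{proof}
In Cases A and C take $\alpha_0=0$. All points near $K$ are balanced, and $M\setminus K$ is dense. We choose $\Xi_k$ inductively, closer to $K$ than the previous sets. Start from a finite set given by Lemma \ref{sign} in a very small ball, and add points to obtain (1).

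In Case B, Lemma \ref{sign} gives a finite set $K_1\subset M\setminus(K\cup\overline O)$ satisfying \eqref{surround} for $(\alpha,\beta)=(0,0)$. By continuity there is $\ve'\in(0,\eta)$ such that \eqref{surround} holds whenever $\|(\alpha,\beta)\|_{C^1}\le\ve'$ and $\Xi$ meets each $B_x(\ve')$, $x\in K_1$. Shrink $H$ around $K$, add to it small disjoint discs through the points of $K_1$, and replace $K$ by $K\cup K_1$. Let $\rho=d_g(\cdot,H)$. Let $\chi_K$ be a cut-off function, equal to $1$ near $K$ and supported where $\rho^2$ is smooth. Set
\[
\alpha_0=-\kappa^{-1}f_0u_0\,\chi_K\,\chi(\rho/t)\,\rho^2 .
\]
Then $\|\alpha_0\|_{C^1}=O(t)$, and we take $t,\ve_*$ so small that $\|\alpha_0\|_{C^1}+\ve_*\le\ve'$. Since $\triangle_g\rho^2=-2$ on $H$, all points of $H$ near $K$ are balanced. We choose the $\Xi_k$ inductively in $H\setminus K$, which is dense in $H$, so that they satisfy (1) and meet each $B_x(\ve')$, $x\in K_1$.
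\end{proof}

\section{A pointwise finite-dimensional reduction}\label{reduction}

In this section and the next we fix the following objects:
\begin{itemize}
\item a set $\cC$ of coefficients $(h,f,\pi,X,Y)$, compact in $C^\infty$, for all of which $f>0$, $F(u_0)=0$ and $\cA$ is invertible;
\item a finite set $\Xi$, with radii $r_\xi$ such that the balls $\Omega_\xi$ are disjoint;
\item a constant $C_*\ge1$.
\end{itemize}
Given $\mu>0$, an \emph{admissible configuration} is an element of $\cC$ together with scales $(\delta_\xi)_{\xi\in\Xi}$ such that, for all $\xi\in\Xi$,
\begin{equation}\label{adm}
C_*^{-1}\mu\le\delta_\xi\le C_*\mu,\qquad|\nabla f(\xi)|\le C_*\mu,\qquad|X|\le C_*\mu^{n-2}\ \text{ in }\Omega_\xi .
\end{equation}
All estimates are for $\mu\to0$. They may depend on the fixed objects, and they are \emph{uniform over admissible configurations}. With $\theta,w$ as in \eqref{weights}, we put $\|\phi\|_s=\sup_M\theta^s|\phi|$ and
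\[
W=\sum_\xi W_\xi,\qquad v=u_0+W,\qquad\hat Z_{\xi,i}=W_\xi^{p-1}Z_{\xi,i},\qquad\cA_\mu=\cA-p\sum_\xi f(\xi)W_\xi^{p-1}.
\]

\begin{lemme}\label{linear}
For $\mu$ small and $e\in C^0(M)$, there are a unique $\phi\in W^{2,s}(M)$, $s>n$, and unique numbers $\lambda_{\xi,i}$ such that
\[
\cA_\mu\phi=e+\sum_{\xi,i}\lambda_{\xi,i}\hat Z_{\xi,i},\qquad\int_M\phi\hat Z_{\xi,i}=0\quad(\xi\in\Xi,\ 0\le i\le n).
\]
They satisfy $\|\phi\|_{n-4}+\mu^{m-2}|\lambda|\lesssim\|e\|_{n-2}$.
\end{lemme}

\begin{proof}
The problem is Fredholm of index zero, so it suffices to prove the estimate. By \eqref{kernel} and \eqref{giraud}, $|\cN\phi|\lesssim\|\phi\|_{n-4}\theta^{5-n}$. Together with \eqref{lapZ} this gives
\begin{equation}\label{almost}
\Big|\int_MZ_{\xi,i}\,\cA_\mu\phi\Big|\lesssim\|\phi\|_{n-4}\int_M\theta^{4-n}w\lesssim\mu^{3-m}\|\phi\|_{n-4}.
\end{equation}
The matrix $\big(\int\hat Z_{\xi,i}Z_{\xi',j}\big)$ is uniformly invertible. Hence $\mu^{m-2}|\lambda|\lesssim\|e\|_{n-2}+\mu\|\phi\|_{n-4}$.

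Suppose that $\|\phi\|_{n-4}=1$ and $\|e\|_{n-2}\to0$ along a sequence $\mu\to0$. We may assume that the coefficients converge in $\cC$. As $\|\hat Z_{\xi,i}\|_{n-2}\lesssim\mu^{m-2}$, we have $\|\cA_\mu\phi\|_{n-2}\to0$. Therefore
\[
|(\triangle_g+1)\phi|\lesssim\theta^{3-n}+\mu\theta^{1-n}+o(\theta^{2-n}).
\]
Green's formula and \eqref{giraud} give $\theta^{n-4}|\phi|\lesssim\theta+\mu/\theta+o(1)$. Up to a subsequence, the norm of $\phi$ is thus attained either where $\theta\ge c>0$ or where $\theta\le C\mu$.

In the first case $\phi$ converges, locally uniformly off $\Xi$ and in $L^s$ for some $s>1$, to a function $\phi_\infty\not\equiv0$. Since $\int w^{p-1}\theta^{4-n}\to0$, we get $\cA\phi_\infty=0$ in the sense of distributions on $M$. Then $\phi_\infty$ is smooth, contradicting the invertibility of $\cA$.

In the second case, for some $\xi$, the functions $\mu^{n-4}\phi(\delta_\xi y)$ converge locally uniformly to a solution $\phi_\infty\not\equiv0$ of $\triangle\phi_\infty=pU^{p-1}\phi_\infty$. It satisfies $|\phi_\infty|\lesssim(1+|y|)^{4-n}$ and $\int U^{p-1}U_i\phi_\infty=0$ for all $i$. This contradicts Lemma \ref{nondeg}.
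\end{proof}

Define
\begin{equation}\label{defE}
E=\sum_\xi E_\xi-f\big(v^p-u_0^p-W^p\big)-a_0\big(v^{-q}-u_0^{-q}\big).
\end{equation}
In $\Omega_\xi$ we have $|f-f(\xi)|\lesssim\theta^2$, by \eqref{adm}. So \eqref{lapW} and $p\le2$ give $|E|\lesssim w$. For $C_0>0$ let
\[
\cB=\big\{\phi\in C^0(M):\|\phi\|_{n-4}\le C_0\mu^m\big\}=\big\{\phi\in C^0(M):|\phi|\le C_0\theta^2w\big\}.
\]
For $\phi\in\cB$ we put $u=v+\phi$ and $\varrho(\phi)=F(u)-E-\cA_\mu\phi$. The expression $\varrho(\phi)$ contains no derivative of $\phi$.

\begin{lemme}\label{nonlinear}
For each fixed $C_0$, and uniformly for $\phi\in\cB$,
\[
u=(1+O(\mu))v,\qquad|u-u_0|+|A(u)-A_0|\lesssim w,\qquad|\varrho(\phi)|\lesssim\mu w .
\]
\end{lemme}

\begin{proof}
We have $v\asymp1+w$ and
\begin{equation}\label{elem}
\theta^2\min(1,w)\le\theta^2\min(1,w)^{p-1}\le\mu,\qquad\theta^2w\le\mu(1+w),\qquad\theta^2v^{p-1}\lesssim1 .
\end{equation}
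This proves the two estimates on $u$. Outside the balls $\Omega_\xi$ we have $u-u_0=\phi=O(\mu^m)$, and inside them $X=O(\mu^{n-2})$. Hence
\begin{equation}\label{source}
\big|u^{2^*}-u_0^{2^*}-2^*u_0^p\phi\big|\,|X|+W|X|\lesssim\mu^{n-2}\big(1+w^{2^*}\big).
\end{equation}
By \eqref{kernel} and \eqref{giraud},
\begin{equation}\label{expA}
A(u)-A_0=2^*\cR(u_0^p\phi X)+O(\mu^{n-2}\theta^{1-n}),\qquad|\cR(u_0^p\phi X)|\lesssim\theta^3w .
\end{equation}
As $m\ge2$, we have $\mu^{n-2}\theta^{1-n}\le\mu w$. In particular $|A(u)-A_0|\lesssim\min(w,\mu v)$. Now
\begin{align*}
-\varrho(\phi)={}&f\big(u^p-v^p-pv^{p-1}\phi\big)+p\Big(fv^{p-1}-fu_0^{p-1}-\sum_\xi f(\xi)W_\xi^{p-1}\Big)\phi\\
&+a_0\big(u^{-q}-v^{-q}+qu_0^{-q-1}\phi\big)+\big(2\langle A_0,A(u)-A_0\rangle u^{-q}-\cN\phi\big)+|A(u)-A_0|^2u^{-q}.
\end{align*}
Up to constants, these five terms are bounded respectively by
\[
\mu v^{p-1}|\phi|,\qquad\big(\min(1,w)^{p-1}+\theta^2w^{p-1}\big)|\phi|,\qquad\min(1,w)|\phi|,\qquad\mu w+\min(1,w)\theta^3w,\qquad\mu w .
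\]
Each is $O(\mu w)$ by \eqref{elem}.
\end{proof}

Let $\cS(\phi)$ be the solution given by Lemma \ref{linear} for $e=-E-\varrho(\phi)$. We first fix $C_0$ large, in terms of the bound $|E|\lesssim w$ and of the constant in Lemma \ref{linear}. We then take $\mu$ small. The two lemmas and the compactness of $W^{2,s}\subset C^0$ give:

\begin{prop}\label{map}
For $\mu$ small, $\cS$ maps $\cB$ into $\cB$. It is jointly continuous in $\phi$ and in the admissible configuration, and all its values lie in a compact subset of $C^0(M)$. If $\cS(\phi)=\phi$, then $F(u)=\sum\lambda_{\xi,i}\hat Z_{\xi,i}$ with $|\lambda|\lesssim\mu^2$.
\end{prop}

Note that $\cB$ depends on $\mu$ but not on the configuration.

\section{Expansion of the obstructions}\label{expansion}

Let $\kappa_0=\int_{\RR^n}U^2$, $\kappa_1=\frac1{2^*}\int_{\RR^n}U^{2^*}$ and $\kappa_2=\int_{\RR^n}U^p$.

\begin{prop}\label{obstr}
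If $\phi\in\cB$ and $\cS(\phi)=\phi$, then for $\xi\in\Xi$, $1\le i\le n$ and $\zeta\in\cK$ with $\|\zeta\|\le1$,
\begin{align}
\int_MF(u)Z_{\xi,0}&=\kappa_0f(\xi)^{-\frac m2}\big(\Phi-2fu_0\six\big)(\xi)\,\delta_\xi^2+o(\mu^2),\label{ob0}\\
\int_MF(u)Z_{\xi,i}&=-\kappa_1f(\xi)^{-\frac m2-1}\partial_if(\xi)\,\delta_\xi+o(\mu^2),\label{obi}\\
\int_M\big(u^{2^*}-u_0^{2^*}\big)\langle X,\zeta\rangle&=\kappa_2\sum_{\xi\in\Xi}f(\xi)^{-\frac m2}\delta_\xi^mD_\zeta(\xi)+o(\mu^m).\label{obK}
\end{align}
\end{prop}

\begin{proof}
By \eqref{almost} and Lemma \ref{nonlinear}, $\int F(u)Z_{\xi,i}=\int EZ_{\xi,i}+O(\mu^3)$ for $0\le i\le n$. The contribution of $E_\xi$ is given by \eqref{moments}. The last two terms of \eqref{defE} are $O(w)$. Evaluate their sum at $x=\delta_\xi y$ and multiply it by $\delta_\xi^m$. For fixed $y$ the result is
\[
-2f(\xi)^{1-\frac m2}u_0(\xi)U(y)\six+o(1).
\]
Since $U^2$ is integrable and $\int UU_0=\kappa_0$, dominated convergence gives \eqref{ob0} and \eqref{obi}.

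By \eqref{source} and \eqref{defD}, the left-hand side of \eqref{obK} equals $\int D_\zeta\,\cA(u-u_0)+O(\mu^{2m})$. Let
\[
\Psi=\cA(u-u_0)-\sum_\xi f(\xi)W_\xi^p .
\]
We have $\cA W-\sum f(\xi)W_\xi^p=O(w)$, by \eqref{lapW} and \eqref{giraud}. We also have
\[
\cA\phi=F(u)-E-\varrho(\phi)+O(w^{p-1}|\phi|)=O(w).
\]
So $\mu^{-m}|\Psi|\lesssim d_g(\cdot,\Xi)^{2-n}$, which is integrable. At a fixed point outside $\Xi$, both $F(u)$ and $W^p$ are $O(\mu^{m+2})$. At such a point, Taylor's formula, \eqref{source} and \eqref{expA} give $F(u)-\cA(u-u_0)=O(\mu^{2m})$. Thus $\int|\Psi|=o(\mu^m)$ by dominated convergence. Finally,
\[
\int_M f(\xi)W_\xi^pD_\zeta=\kappa_2f(\xi)^{-\frac m2}\delta_\xi^mD_\zeta(\xi)+o(\mu^m).\qedhere
\]
\end{proof}

\section{Global fixed-point argument and conclusion of the construction}\label{conclusion}

We now prove Theorem \ref{th1}, the implication (1)$\Rightarrow$(3) of Theorem \ref{th2}, and Theorem \ref{th3}(2). Let $\alpha_0$ and $\Xi_k$ be given by Proposition \ref{centres}. The set $\bigcup_k\Xi_k$ accumulates only on $K$. So we can choose radii $r_\xi\le1/k$, for $\xi\in\Xi_k$, such that all the balls $\Omega_\xi$ are disjoint from one another and from $K\cup\overline O$.

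\medskip\noindent\textbf{Step 1: The parameters.}
Let $I_k$ be the closed unit ball of $(\RR\times\RR^n)^{\Xi_k}\times\cK$, with elements $\mathbf z_k=\big((a_\xi,b_\xi)_{\xi\in\Xi_k},z_k\big)$. For $\mathbf z_k\in I_k$ and $\mu_k\in[0,1]$, set
\begin{equation}\label{bumps}
\begin{aligned}
\alpha&=\alpha_0+\sum_k\ve_k\sum_{\xi\in\Xi_k}\chi\Big(\frac{|x|}{r_\xi}\Big)\big(a_\xi|x|^2+\mu_k\,b_\xi\cdot x\big),\\
\beta&=\sum_k\ve_k\,\mu_k^{n-2}\sum_{\xi\in\Xi_k}\chi\Big(\frac{|x|}{r_\xi}\Big)x^1 ,
\end{aligned}
\end{equation}
where $x$ denotes the coordinates at $\xi$. We fix $\ve_k>0$ so small that the pair of $k$-th terms has $C^{N+4+k}$ norm at most $2^{-k}\ve_*$, for all $\mathbf z_k$ and $\mu_k$. The series converge in $C^\infty$, and $\beta$ vanishes to infinite order on $K$.

Let $\cC$ be the set of coefficients obtained from Proposition \ref{ift} as all the $\mathbf z_k$ and all the $\mu_k\in[0,1]$ vary. It is the continuous image of a compact product, so it is compact in $C^\infty$.

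By Proposition \ref{centres}(2) and compactness, there is $\nu_k>0$ such that $\max_{\Xi_k}D_\zeta\ge\nu_k\|\zeta\|$ throughout $\cC$. The function
\[
\zeta\in\cK\longmapsto\sum_{\xi\in\Xi_k}e^{D_\zeta(\xi)}-\langle z_k,\zeta\rangle
\]
is therefore strictly convex and uniformly coercive. Its minimizer $\zeta_k$ is bounded and depends continuously on the coefficients and on $z_k$. We define the scales by $\delta_\xi^m=\mu_k^m\exp D_{\zeta_k}(\xi)$ for $\xi\in\Xi_k$. The Euler equation for $\zeta_k$ reads
\begin{equation}\label{euler}
\sum_{\xi\in\Xi_k}\delta_\xi^mD_\zeta(\xi)=\mu_k^m\langle z_k,\zeta\rangle\quad\text{for all }\zeta\in\cK .
\end{equation}
At $\xi\in\Xi_k$, formulas \eqref{data}, \eqref{balanced} and \eqref{bumps} give $f(\xi)=f_0$ and
\begin{equation}\label{jets}
\nabla f(\xi)=2c_nV'(s_0)\eta\ve_k\mu_kb_\xi+O(\mu_k^{n-2}),\qquad
\big(\Phi-2fu_0\six\big)(\xi)=-2n\kappa\ve_ka_\xi+O(\mu_k).
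\end{equation}
So \eqref{adm} holds for $\Xi=\Xi_k$ and $\mu=\mu_k$. The constant $C_*$ depends on $k$, but on none of the $\mu_j$ or $\mathbf z_j$.

\medskip\noindent\textbf{Step 2: Choice of the $\mu_k$.}
For each $k$, Section \ref{reduction} provides $v_k$, $\cB_k$ and $\cS_k$. For $\phi_k\in\cB_k$ let $u_k=v_k+\phi_k$. Let $\Gamma_k$ be the vector with components
\[
\frac{-\int F(u_k)Z_{\xi,0}}{2n\kappa\ve_k\kappa_0f_0^{-m/2}\delta_\xi^2},\qquad
\frac{-\int F(u_k)Z_{\xi,i}}{2c_nV'(s_0)\eta\ve_k\kappa_1f_0^{-m/2-1}\mu_k\delta_\xi},\qquad
\frac{\Pi(u_k^{2^*}X+Y)}{\kappa_2f_0^{-m/2}\mu_k^m}.
\]
In these integrals the Laplacian is moved onto $Z_{\xi,i}$, so $\Gamma_k$ is continuous for the $C^0$ topology on $\phi_k$. Suppose that $\cS_k(\phi_k)=\phi_k$. Then Proposition \ref{obstr}, with \eqref{three}, \eqref{euler} and \eqref{jets}, shows that $\Gamma_k=\mathbf z_k+o(1)$ as $\mu_k\to0$. This is uniform in all the $\mathbf z_j$ and in all the $\mu_j$ with $j\ne k$. We can therefore fix each $\mu_k>0$, independently of the others and as small as we wish, so that Proposition \ref{map} applies and
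\begin{equation}\label{inside}
\cS_k(\phi_k)=\phi_k\quad\Longrightarrow\quad|\mathbf z_k-\Gamma_k|\le\tfrac12 .
\end{equation}

\medskip\noindent\textbf{Step 3: The fixed point.}
Let $\mathbf r_k$ be the radial retraction onto $I_k$. The set $\prod_k(I_k\times\cB_k)$ is closed and convex in a Fr\'echet space. The map
\[
(\mathbf z_k,\phi_k)_k\longmapsto\big(\mathbf r_k(\mathbf z_k-\Gamma_k),\,\cS_k(\phi_k)\big)_k
\]
sends it into a compact subset of itself. It is continuous for the product topology, because the coefficients depend continuously on $(\mathbf z_k)_k$. By the Schauder-Tychonoff theorem it has a fixed point.

At this fixed point the retractions are inactive, by \eqref{inside}. Hence $\Gamma_k=0$ for all $k$. So $F(u_k)$ is a combination of the $\hat Z_{\xi,i}$ which is orthogonal to all the $Z_{\xi,i}$, and therefore $F(u_k)=0$. Also $\Pi(u_k^{2^*}X+Y)=0$. By \eqref{equiv} and \eqref{three}, all the $u_k$, as well as $u_0$, give smooth solutions of one and the same system. Its coefficients are smooth, and $X\not\equiv0$.

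\medskip\noindent\textbf{Step 4: Concentration.}
We check that the solutions concentrate on $K$ if the $\mu_k$ were chosen small enough in Step 2. By Lemma \ref{nonlinear} we can ensure that
\[
|u_k-u_0|+|\Lg T_k-\Lg T_0|\le\frac1k\ \text{ outside }\bigcup_{\xi\in\Xi_k}\Omega_\xi,\qquad
\int_{\Omega_\xi}u_k^{2^*}\ge\frac12f_0^{-\frac n2}\int_{\RR^n}U^{2^*}\ \text{ for }\xi\in\Xi_k .
\]
Near $\xi\in\Xi_k$ we have $X=-\gamma\eta\ve_k\mu_k^{n-2}dx^1$. Testing the $1$-form equation against $\chi(|x|/\mu_k)dx^1$ gives
\[
\mu_k^{n-2}\le C_k\big(\mu_k^{n-1}\|\Lg T_k\|_{L^\infty(\Omega_\xi)}+\mu_k^n\big),
\]
with $C_k$ independent of all the $\mu_j$. So we can also ensure that $\|\Lg T_k\|_{L^\infty(\Omega_\xi)}\ge k$. Proposition \ref{centres}(1) now shows that $(u_k,T_k)_k$ concentrates on $K$. \qed

\section{A priori restrictions on the blow-up set}\label{apriori}

\begin{prop}\label{local}
Let the coefficients of \eqref{sys} be smooth, with $f>0$ and $\pi\not\equiv0$. Let $x_0$ belong to the blow-up set of a sequence of solutions.
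\begin{enumerate}
\item We have $X(x_0)=0$, $\nabla f(x_0)=0$ and $\Phi(x_0)\ge0$. If $n=6$, then $\Phi(x_0)>0$.
\item Suppose that $X=0$, $\nabla f=0$ and $h=c_nS_g$ near $x_0$. Then $\mathrm{Weyl}_g$ vanishes at $x_0$, but does not vanish identically near $x_0$.
\end{enumerate}
\end{prop}

\begin{proof}[End of the proof of Theorems \ref{th2} and \ref{th3}]
The implication (3)$\Rightarrow$(2) is clear, and blow-up sets are closed. Suppose that a blow-up set for physical data contains a non-empty open set $\Omega$. By Proposition \ref{local}(1), in $\Omega$ we have $X=0$, $\nabla f=0$ and $0\le\Phi=-c_n|d\psi|^2$. So $h=c_nS_g$ in $\Omega$. Proposition \ref{local}(2) then applies at every point of $\Omega$, and its two conclusions contradict each other. This proves (2)$\Rightarrow$(1).

If $n=6$, then $\Phi>0$ forces $\triangle_gf>0$ on the blow-up set. Near any of its points, this set therefore lies in a regular level set $\{\partial_if=0\}$ for some $i$.
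\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
We pass to subsequences freely and mostly omit the index $k$. We write $A=\sigma+\Lg T$. The operator $P=\triangle_g+h$ has a positive strict supersolution, so it is coercive. Its Green's function is positive and is $O(d_g^{2-n})$.

\medskip\noindent\textbf{Step 1: Selection of a point.}
Let $r_k\to0$, and let $C(r_k)\ge1$ be the constant of Lemma \ref{korn}. Extract solutions with
\[
r_k^2\sup_{B_{x_0}(r_k/2)}u^{1/m}\ge16\,C(r_k).
\]
Let $\mathcal Q=u^{1/m}+|A|^{1/n}$, and let $x_k$ maximize $(r_k-d_g(x_0,\cdot))^2\mathcal Q$ in $B_{x_0}(r_k)$. Put $\mu=1/\mathcal Q(x_k)$ and $2\rho=r_k-d_g(x_0,x_k)$. Then $\mu\le\rho^2\to0$ and $C(r_k)\le1/\mu$. Moreover
\begin{equation}\label{bound}
\mathcal Q\le4/\mu\quad\text{in }B_{x_0}(r_k-\rho)\supset B_{x_k}(\rho).
\end{equation}
By Lemma \ref{korn}, after subtracting a local conformal Killing field from $T$, we have $\|T\|_{L^2(B_{x_k}(\rho))}\lesssim\mu^{-n-1}$. In normal coordinates at $x_k$ let
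\[
\hat u(y)=\mu^mu(\mu y),\qquad\hat A(y)=\mu^nA(\mu y).
\]
Let also $\epsilon=\sup_{B_{x_0}(r_k)}|X|$, so that $\epsilon\to|X(x_0)|$.

\medskip\noindent\textbf{Step 2: The tensor $\hat A$ is almost polynomial.}
We claim that for each $R\ge1$ and all large $k$ there is a tensor $\mathcal P$, whose entries are polynomials of degree at most $4n$, such that
\begin{equation}\label{poly}
\sup_{|y|\le R}|\hat A-\mathcal P|\le C_R(\epsilon\mu+\mu^n).
\end{equation}
Let $J=\mathbf 1_{B_{x_k}(\rho)}u^{2^*}X$, so that $|J|\lesssim\epsilon\mu^{-n}$. Let $T'\perp\cK$ solve $\Dg T'=J-\Pi J$. In $B_{x_k}(\rho)$ we have
\[
A=\sigma+\Lg(T-T')+\cR J,\qquad\Dg(T-T')=Y+\Pi J .
\]
The last right-hand side is $O(\mu^{-n})$ in every $C^j$. Interior elliptic estimates give
\[
|\nabla^j(T-T')|\le C_j\mu^{-n-1}\rho^{-\frac n2-j}\le C_j\mu^{-2n-\frac j2}\quad\text{in }B_{x_k}(\rho/2).
\]
So, in $B_{x_k}(R\mu)$, the tensor $\sigma+\Lg(T-T')$ differs from its Taylor polynomial of degree $4n$ by at most $C_R$.

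Next split $J$ into its parts inside and outside $B_{x_k}(2R\mu)$, and use \eqref{kernel}. The inner part contributes at most $C_R\epsilon\mu^{1-n}$ to $\cR J$. The contribution of the outer part has second derivatives $O(\epsilon\mu^{-n-1})$ in $B_{x_k}(R\mu)$, so it is affine there up to $C_R\epsilon\mu^{1-n}$. This proves \eqref{poly}.

\medskip\noindent\textbf{Step 3: Extraction of a bubble.}
For the rescaled metrics $\hat g$, which converge to the Euclidean one,
\[
\triangle_{\hat g}\hat u+\mu^2h\hat u=f\hat u^p+\big(|\hat A|^2+\mu^{2n}\pi^2\big)\hat u^{-q}.
\]
By \eqref{bound} and \eqref{poly}, $\hat A$ converges locally uniformly to a bounded polynomial, that is, to a constant $A_\infty$. A weak limit of $\hat u$ is bounded and satisfies $\triangle\hat u_\infty\ge c|A_\infty|^2$ in $\RR^n$. Testing against $\chi(|y|/R)$ with $R\to\infty$ gives $A_\infty=0$. Thus $\hat u(0)\to1$.

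The Laplacian $\triangle_{\hat g}(\hat u-\frac12)_+$ is bounded above. So the local maximum principle \cite[Theorem 8.17]{GT} gives $\int_{|y|\le1}\hat u\ge c$. The weak Harnack inequality \cite[Theorem 8.18]{GT} then bounds $\hat u$ from below on compact sets. Hence $\hat u$ converges in $C^1_{loc}$ to a positive solution of $\triangle\hat u_\infty=f(x_0)\hat u_\infty^p$. By Caffarelli-Gidas-Spruck \cite{CGS},
\[
\hat u_\infty=f(x_0)^{-\frac m2}t_0^{-m}U\big((\cdot-y_0)/t_0\big)\quad\text{for some }t_0>0,\ y_0\in\RR^n .
\]

We use bubbles with a fixed small cut-off radius, such that $\pi\not\equiv0$ outside a fixed neighbourhood of their supports. For assertion (2), we also require their supports to lie where its hypotheses hold. There are $\delta=\mu t$ and $\xi=\exp_{x_k}(\mu y_1)$, with $(t,y_1)\to(t_0,y_0)$, such that $\phi=u-W_\xi$ satisfies
\begin{equation}\label{orth}
\delta^{-2}\int_M\phi\,\chi(|x|/\delta)Z_{\xi,i}=0,\qquad0\le i\le n .
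\end{equation}
Indeed, as functions of $(t,y_1)$, the left-hand sides converge locally uniformly to a map vanishing at $(t_0,y_0)$. Its differential there is invertible, because the matrix $\big(\int\chi(|y|)U_iU_j\big)$ is. The existence of $(t,y_1)$ follows by Brouwer degree.

We now write $W,Z_i,E$ for $W_\xi,Z_{\xi,i},E_\xi$, and we let $\theta=\delta+d_g(\xi,\cdot)$ and $w=\delta^m\theta^{2-n}$. For each fixed $R$ we have $\phi=o(W)$ where $\theta\le R\delta$.

\medskip\noindent\textbf{Step 4: An integral estimate for $\phi$.}
In all of $M$,
\begin{equation}\label{eqphi}
P\phi-pfW^{p-1}\phi=\omega-E,\qquad\omega:=f\big(u^p-W^p-pW^{p-1}\phi\big)+\big(\pi^2+|A|^2\big)u^{-q}.
\end{equation}
Both terms of $\omega$ are nonnegative, the first one by convexity. Define
\[
\cM=\int_Mw\,\omega,\qquad\cE=\int_Mw|E|,\qquad\cJ=\int_M\frac\theta\delta\,w^p|\phi| .
\]
Where $W=0$ we have $\omega\ge\min(f,\pi^2)$. Therefore
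\begin{equation}\label{lower}
\cM\ge c\,\delta^m .
\end{equation}
We claim that
\begin{equation}\label{J}
\cJ\lesssim\cM+\cE .
\end{equation}
By \eqref{giraud}, $P^{-1}(\frac\theta\delta w^p)\lesssim w$. So Green's formula in \eqref{eqphi} gives $\cJ\lesssim\int w^p|\phi|+\cM+\cE$. For some fixed large $R_1$, the region $\theta\ge R_1\delta$ can be absorbed in the left-hand side:
\[
\cJ\lesssim\int_{\theta\le R_1\delta}w^p|\phi|+\cM+\cE .
\]
Suppose that $\cM+\cE=o(\cJ)$. The functions $\delta^m\phi(\delta y)/\cJ$ are bounded in $L^1\big((1+|y|)^{-n-1}dy\big)$, and their Laplacians are bounded in $L^1_{loc}$. So they converge in $L^1_{loc}$, and the last inequality shows that the limit is not zero. The limit solves $\triangle\phi_\infty=pU^{p-1}\phi_\infty$. By \eqref{orth} it is orthogonal to all the $\chi(|y|)U_i$. This contradicts Lemma \ref{nondeg} and proves \eqref{J}.

\medskip\noindent\textbf{Step 5: The balance relations.}
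Let $\tilde Z_i=P^{-1}\big(pf(\xi)W^{p-1}Z_i\big)$. By \eqref{lapZ} and \eqref{giraud}, $\tilde Z_i=Z_i+O(\theta^2w)$. Testing \eqref{eqphi} against $\tilde Z_i$ gives
\begin{equation}\label{test}
\int_M(\omega-E)\tilde Z_i=p\int_MW^{p-1}\big(f(\xi)Z_i-f\tilde Z_i\big)\phi=O(\delta\cJ)=o(\cM+\cE).
\end{equation}
There is $R_0$ such that $\tilde Z_0\ge cw$ where $\theta\ge R_0\delta$. For $\theta$ less than a small constant, this follows from $\tilde Z_0=Z_0+O(\theta^2w)$. Elsewhere $\delta^{-m}\tilde Z_0$ converges uniformly to the Green's function of $P$ with pole $x_0$, multiplied by $p\int U^{p-1}U_0=m\kappa_2>0$. Hence
\begin{equation}\label{pos}
\int_M\omega\tilde Z_0\ge c\cM-C\int_{\theta\le R_0\delta}w\,\omega .
\end{equation}

We estimate the last integral. The first term of $\omega$ contributes $o(\cJ)$, since $\phi=o(W)$ there. The term $\pi^2u^{-q}$ contributes $O(\delta^{2n})$. The term $|A|^2u^{-q}$ contributes at most $C\sup|\hat A|^2$, the supremum being taken over a fixed ball. By Step 3, for each $R$ and for $k$ large depending on $R$, we have $wu^{-q}\asymp\mu^n(1+|y|)^{2n}$ in $\{|y|\le R\}$. Thus
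\begin{equation}\label{weighted}
\int_{|y|\le R}(1+|y|)^{2n}|\hat A|^2dy\le C\cM,\quad\text{with $C$ independent of }R.
\end{equation}
Polynomials of degree at most $4n$ satisfy $\sup_{|y|\le R}|\mathcal P|^2\le CR^{-n}\int_{|y|\le R}|\mathcal P|^2$. So \eqref{poly} and \eqref{weighted} give
\[
\sup_{|y|\le R}|\hat A|^2\le CR^{-n}\cM+C_R\big(\epsilon^2\delta^2+\delta^{2n}\big).
\]
We fix $R$ large enough to absorb the first term in \eqref{pos}. By \eqref{lower}, $\delta^{2n}=o(\cM)$. Using \eqref{J} and \eqref{test}, we conclude that
\begin{equation}\label{balance}
c\cM\le\int_ME\tilde Z_0+C\epsilon^2\delta^2+o(\cE),\qquad\Big|\int_ME\tilde Z_i\Big|\le C\cM+o(\cE).
\end{equation}

\medskip\noindent\textbf{Step 6: Proof of (1).}
Let $b=|\nabla f(\xi)|$. By \eqref{lapW}, $|E|\lesssim w+b\theta w^p$. So $\cE\lesssim\delta^2+b\delta$ and $\int E(\tilde Z_i-Z_i)=O(\delta^3)$. With \eqref{moments}, the relations \eqref{balance} give
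\[
\cM\lesssim\delta^2+o(b\delta),\qquad b\delta\lesssim\cM+\delta^2 .
\]
Hence $b=O(\delta)$, so that $\nabla f(x_0)=0$, and $\cM+\cE=O(\delta^2)$.

Now test $-\Div A=u^{2^*}X+Y$ against $\chi(|y|/R)X$. By \eqref{weighted} and the Cauchy-Schwarz inequality,
\[
c|X(x_0)|^2-o(1)\le\frac C{R\mu}\int_{|y|\le2R}|\hat A|\,dy\le\frac{C\sqrt{\cM}}{R\mu}\le\frac CR .
\]
As $R$ is arbitrary, $X(x_0)=0$, and so $\epsilon\to0$. Then \eqref{lower}, \eqref{balance} and \eqref{moments} yield
\[
c\,\delta^m\le\kappa_0f(x_0)^{-\frac m2}\Phi(x_0)\delta^2+o(\delta^2).
\]
Thus $\Phi(x_0)\ge0$. The inequality is strict when $m=2$, that is, when $n=6$.

\medskip\noindent\textbf{Step 7: Proof of (2).}
Here $\epsilon=0$ and $\Phi(x_0)=0$, so $n\ge7$ by (1). Formula \eqref{lapW} reduces to $E=c_n\Lambda_\xi^{p-1}S_{g_\xi}W+O(\delta^m)$. By \eqref{cnc}, $\cE=O(\delta^4)$. Since $\int|y|^2UU_0=2\int|y|^2U^2$, dominated convergence gives
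\[
\delta^{-4}\int_ME\tilde Z_0\longrightarrow-\frac{c_n}{6n}f(x_0)^{-\frac m2}|\mathrm{Weyl}_g(x_0)|^2\int_{\RR^n}|y|^2U^2dy .
\]
So \eqref{balance} forces $\mathrm{Weyl}_g(x_0)=0$.

If $\mathrm{Weyl}_g$ vanished near $x_0$, then $g$ would be conformally flat there. For a small cut-off radius we would have $S_{g_\xi}=0$ on the support of $W$. Then \eqref{balance} would give $\cM\lesssim\cE\lesssim\delta^{2m}$, contradicting \eqref{lower}.
\end{proof}

\section{Technical results}\label{technical}

\subsection{The linearized equation and the error of a bubble}

\begin{lemme}\label{nondeg}
If $\triangle\phi=pU^{p-1}\phi$ in $\RR^n$ and $\int(1+|y|)^{-n-1}|\phi|\,dy<\infty$, then $\phi$ is a linear combination of $U_0,\dots,U_n$.
\end{lemme}

\begin{proof}
The function $\phi$ is smooth, and we expand it in spherical harmonics. In each degree $l$, the solutions of the radial equation which are regular at $0$ form a line. For $l=0,1$ they give the $U_i$. Let $l\ge2$. Since $U^{p-1}=O(|y|^{-4})$, a solution either grows like $|y|^l$ or is $O(|y|^{2-n-l})$. Growth is excluded by the integrability assumption. In the other case the component has finite energy. It is then zero, because finite-energy solutions are spanned by the $U_i$ (Bianchi-Egnell \cite{BE}).
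\end{proof}

\begin{lemme}
Fix the cut-off radius, and let $\theta=\delta+d_g(\xi,\cdot)$ and $w=\delta^m\theta^{2-n}$. The following hold as $\delta\to0$, uniformly in $\xi$ and in $(h,f)$ in a $C^\infty$-compact set with $f>0$:
\begin{gather}
E_\xi=(h-c_nS_g)W_\xi+(f(\xi)-f)W_\xi^p+c_n\Lambda_\xi^{p-1}S_{g_\xi}W_\xi+O(\delta^m),\label{lapW}\\
\big(\triangle_g+h-pf(\xi)W_\xi^{p-1}\big)Z_{\xi,i}=O(w)\qquad(0\le i\le n),\label{lapZ}\\
\begin{aligned}
\int_ME_\xi Z_{\xi,0}&=\kappa_0f(\xi)^{-\frac m2}\Phi(\xi)\delta^2+o(\delta^2),\\
\int_ME_\xi Z_{\xi,i}&=-\kappa_1f(\xi)^{-\frac m2-1}\partial_if(\xi)\delta+o(\delta^2)\qquad(1\le i\le n).
\end{aligned}\label{moments}
\end{gather}
\end{lemme}

\begin{proof}
We use the identity $(\triangle_g+c_nS_g)(\Lambda_\xi\varphi)=\Lambda_\xi^p(\triangle_{g_\xi}+c_nS_{g_\xi})\varphi$. The difference between $\triangle_{g_\xi}\varphi$ and the Euclidean Laplacian of $\varphi$ is $O(|x|^2|\nabla^2\varphi|+|x||\nabla\varphi|)$. If $\varphi$ is radial it is $O(|x|^{n-1}|\nabla\varphi|)$, by \eqref{cnc}. The cut-off produces errors $O(\delta^m)$. This proves \eqref{lapW} and \eqref{lapZ}.

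We separate from $E_\xi$ the term $-(\nabla f(\xi)\cdot x)W_\xi^p$. We have $\Lambda_\xi^{p+1}dv_g=(1+O(|x|^n))dx$ and $\int y_jU^pU_i=\kappa_1\delta_{ij}$. So, up to $o(\delta^2)$, this term contributes $0$ to the first integral in \eqref{moments} and the stated value to the second.

The rest of $E_\xi$ is $O(w)$. At $x=\delta y$, for fixed $y$, it equals
\[
\delta^{-m}f(\xi)^{-\frac m2}\Big[(h-c_nS_g)(\xi)U(y)-\frac{\nabla^2f(\xi)(y,y)}{2f(\xi)}U(y)^p+o(1)\Big].
\]
The main term is even in $y$. Now \eqref{moments} follows by dominated convergence from the identities
\[
\int UU_0=\kappa_0,\qquad\frac1{2n}\int|y|^2U^pU_0=\frac1{2^*n}\int|y|^2U^{2^*}=\frac{(n-2)(n-4)}{8(n-1)}\kappa_0 .\qedhere
\]
\end{proof}

\subsection{A Korn inequality on small balls}

\begin{lemme}\label{korn}
Let $x_0\in M$. For every small $r>0$ there is $C(r)$ such that, for all $s\in[r/2,r]$ and all smooth $1$-forms $T$,
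\[
\inf_\zeta\|T-\zeta\|_{L^2(B_{x_0}(s))}\le C(r)\|\Lg T\|_{L^2(B_{x_0}(s))},
\]
where $\zeta$ ranges over the conformal Killing fields of $B_{x_0}(r)$.
\end{lemme}

\begin{proof}
The dimension of the space of conformal Killing fields of $B_{x_0}(s)$ is bounded and non-increasing in $s$. So it is constant for small $s$. For small $r$, every conformal Killing field of $B_{x_0}(s)$, $s\le r$, therefore extends to $B_{x_0}(r)$.

On a Euclidean ball in dimension $n\ge3$, the $H^1$ norm of a $1$-form is bounded by the $L^2$ norms of the form and of its conformal Killing derivative (see Dain \cite{Da}). By scaling and perturbation, the same holds for $g$ on $B_{x_0}(s)$, uniformly in $s\in[r/2,r]$, if $r$ is small.

If the lemma failed, there would be radii $s_j\to s$ and forms $T_j$ of norm $1$ in $L^2(B_{x_0}(s_j))$, orthogonal there to all the $\zeta$, with $\|\Lg T_j\|_{L^2}\to0$. After rescaling to a fixed ball, Rellich's theorem gives a limit. It is a conformal Killing field of $B_{x_0}(s)$ of norm $1$ which is orthogonal to all such fields. This is impossible.
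\end{proof}

\end{document}
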